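# Phantom extensions of flat modules over arbitrary countable rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casarosa and Lupini proved a dichotomy theorem and a structure theorem for phantom extensions of countable flat modules over countable Dedekind domains. We show that a countable ring has nonsplit phantom extensions of flat modules of every countable order if and only if it is not left perfect. We extend their dichotomy for individual flat modules to all right Noetherian rings, and we determine exactly which reduced commutative rings satisfy it. We extend their structure theorem to every definable class of modules over every countable ring. Finally, we show that in such a class the lengths attained against a fixed module have no gaps.

## 1. Introduction

Rings are countable and unital, but not necessarily commutative. Modules are left modules, "f.p." means finitely presented, and $\alpha,\beta,\gamma$ are countable ordinals.

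### Setting

Let $C,A$ be countable modules. A *presentation* of $C$ is a sequence $C_0\to C_1\to\cdots$ of f.p. modules with colimit $C$ and canonical maps $\iota_n:C_n\to C$. If $C$ is flat, the $C_n$ can be taken free, by Lazard's theorem.

Put $T_n=\operatorname{Hom}(C_n,A)$, and write $p$ for all restriction maps $T_m\to T_n$. Let
$$Z=\prod_nT_n,\qquad(\delta x)_n=x_n-px_{n+1},\qquad N=\delta Z .$$
Then $Z/N=\lim^1T_n$ is the group of pure extensions $0\to A\to X\to C\to0$. For flat $C$ it equals $\operatorname{Ext}^1(C,A)$. It vanishes if and only if the tower $(T_n)$ is *Mittag-Leffler*, that is, the images of the $T_m$ in each $T_n$ stabilize [Gr].

Give $Z$ the product of the discrete topologies, and give $N$ the quotient topology from $\delta$. The *Solecki chain* of Polish groups [So, FS, L1] is defined as follows.

- $S_0$ is the closure of $N$, which is $Z$.
- $S_{\alpha+1}=\bigcap_V(N+\overline V)$, where $V$ ranges over the neighbourhoods of $0$ in $N$ and closures are taken in $S_\alpha$. The sets $\overline V\cap S_{\alpha+1}$ form a basis at $0$.
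- At limits one takes the intersection, with the topology generated by the earlier ones.

The chain decreases strictly until it reaches $N$, at a countable stage. An extension is *phantom of order $\alpha$* if it is pure and its class lies in $S_\alpha/N$. This is the group $\mathrm{Ph}^\alpha\mathrm{Ext}(C,A)$ of [CL].

As in [L4], define the *length* $\ell(C,A)$ in $\Omega=\{\alpha,\alpha+\frac12:\alpha<\omega_1\}$ by
$$\ell(C,A)\le\alpha\iff S_\alpha=N,\qquad \ell(C,A)\le\alpha+\tfrac12\iff N\text{ is }F_\sigma\text{ in }S_\alpha .$$
Length $\alpha+\frac12$ is called "plain length $\alpha+1$" in [CL]. The length determines the exact Borel class of $N$ in $Z$ [L1, Theorem 6.1].

The *projective length* of a countable flat module $C$ is the supremum of $\ell(C,A)$ over countable flat $A$. Call a countable module $A$ *phantom-rich* if for every $\alpha$ there is a nonsplit phantom extension $0\to A\to X\to C\to 0$ of order $\alpha$ with $C$ countable and flat. Recall that $A$ is *cotorsion* if $\operatorname{Ext}^1(C,A)=0$ for all flat $C$.

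### Previous results

The strongest results known to me are those of Casarosa and Lupini [CL]. For a countable Dedekind domain that is not a field, they prove the following.

1. **Dichotomy.** A countable flat module is either divisible or phantom-rich. In the second case all lengths occur.
2. **Structure.** A countable flat module has projective length at most $\alpha$ if and only if it is a summand of a colimit, taken in flat modules, of finitely generated flat modules over a well-founded forest of rank at most $1+\alpha$. Their argument for this is written for Prüfer domains.
3. The exact structures formed by the phantom extensions of order $\alpha$ decrease strictly, and some countable flat module has no countable projective length.

Lupini treats abelian groups in [L2] and torsion modules in [L3].

### New results

**Theorem A.** For a countable ring $R$ the following are equivalent.

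1. $R$ is not left perfect.
2. Some countable flat module is phantom-rich.
3. Some countable flat module has no countable projective length.

Over a left perfect ring all flat modules are projective [Ba]. So the hierarchy of phantom extensions of flat modules is either trivial or strict at every countable level, and Theorem A says which case holds for each countable ring.

**Theorem B.** Let $A$ be a countable $R$-module. Assume one of the following.

- (a) $R$ is right Noetherian and $A$ is flat.
- (b) $R$ is commutative and reduced, it has the ascending chain condition on annihilators of finitely generated ideals, and $A$ is flat.
- (c) $R$ is arbitrary and $A$ has the ascending chain condition on fully invariant submodules.

Then $A$ is either cotorsion or phantom-rich. Conversely, a reduced commutative ring that fails the chain condition in (b) has a countable flat module that is neither.

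Case (b) includes all integral domains, and case (c) includes all Noetherian modules.

A class $\mathcal D$ of modules is *definable* if, for some set of maps $F\to G$ between f.p. modules, it consists of those $A$ for which every induced map $\operatorname{Hom}(G,A)\to\operatorname{Hom}(F,A)$ is onto. Equivalently, $\mathcal D$ is closed under products, direct limits and pure submodules [CB]. Examples are all modules over any ring, the flat modules over a right coherent ring [Ch], and the torsion-free modules over a domain.

Forest modules and $\mathcal D$-hulls are defined in Section 6. When $\mathcal D$ is the class of all modules, each module is its own hull. For flat modules over a Prüfer domain, the quotient by torsion is a hull. Thus the next theorem contains the structure theorem of [CL].

**Theorem C.** Let $\mathcal D$ be definable and let $C\in\mathcal D$ be countable. Then $\ell(C,A)\le\alpha$ for all countable $A\in\mathcal D$ if and only if $C$ is a direct summand of a $\mathcal D$-hull of a forest module of rank at most $1+\alpha$. If $C$ is flat, the modules at the nodes can be taken free.

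**Theorem D.** Let $\mathcal D$ be definable, let $A\in\mathcal D$ be countable, and let $\mu\in\Omega$. Suppose that $\mu\le\ell(C,A)$ for some countable $C$. Then some countable $C'\in\mathcal D$ satisfies $\ell(C',A)=\mu$, and $\ell(C',A')\le\mu$ for all countable $A'\in\mathcal D$.

Theorems A, B and D give the following.

**Corollary.** Let $R$ be right Noetherian and let $A$ be a countable flat module that is not cotorsion. For every $\mu\in\Omega$ there is a countable flat $C$ of projective length $\mu$ with $\ell(C,A)=\mu$. Over any right coherent ring that is not left perfect, the same holds for some countable flat $A$.

Without right coherence, our results give unbounded lengths for flat modules, but we do not claim that every value occurs.

**Sources of the methods.** Higher order phantom maps are due to Hà and Strom [HS]. The recursion in Section 3 is a variant of the "fishbone" construction of [CL]. Coding subgroups by generic elements of a completion goes back to Corner [Co], and coding an operator by four subspaces is classical (see [Br]). Laskowski and Ulrich [LU] use generic coding to show that isomorphism of countable modules is Borel complete over every ring that is not left perfect. That is a different classification problem, but our submodule $K(A)$ plays the role of their $L^A$.

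## 2. Good lifts

Let $\pi:X\to C$ be a surjection of countable modules, and let $f:F\to C$ with $F$ f.p. A *lift* of $f$ is a map $\sigma:F\to X$ with $\pi\sigma=f$.

Recursively, call $\sigma$ *$\gamma$-good* if the following holds: for every $\beta<\gamma$ and every factorization $f=gu$ through an f.p. module, there is a $\beta$-good lift $\sigma'$ of $g$ with $\sigma'u=\sigma$. Every lift is $0$-good. A lift that comes from a splitting of $\pi$ is $\gamma$-good for all $\gamma$.

Call the *extension* $\gamma$-good if the map $0\to X$ is $\gamma$-good. This means that every $f$ has a $\beta$-good lift for every $\beta<\gamma$. In particular, the $1$-good extensions are the pure ones.

For each $\gamma\ge1$ fix ordinals $\gamma_0\le\gamma_1\le\cdots<\gamma$ with $\sup_n(\gamma_n+1)=\gamma$, and with $\gamma_0\ge1$ if $\gamma>1$. The *amalgam* of a family of maps with a common source is their pushout.

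**Lemma 2.1.**

(a) Let $\Phi$ be tensoring with a countable bimodule. If $\sigma:F\to X$ is $\gamma$-good and $v:F'\to\Phi F$ with $F'$ f.p., then $(\Phi\sigma)v$ is $\gamma$-good for $\Phi\pi$. In particular, restrictions of $\gamma$-good lifts are $\gamma$-good, and $\Phi$ preserves $\gamma$-good extensions for $\gamma\ge1$.

(b) A lift of $\iota_n$ is $\gamma$-good if and only if, for all $\beta<\gamma$ and $m\ge n$, it extends to a $\beta$-good lift of $\iota_m$.

(c) A pushout of a $\gamma$-good extension is $\gamma$-good.

(d) In the pullback along $r:C'\to C$, a lift is $\gamma$-good whenever its composite to $X$ is. Hence, if $\xi$ is $\gamma$-good, then so is $r^*\xi$, and every $f$ with $rf=0$ has a $\gamma$-good lift in $r^*\xi$.

(e) Let $C$ be the amalgam of countably many maps $F\to C^i$, with $F$ f.p. Factor these as $F\to G^i\to C^i$, with $G^i$ f.p. and $G^i=F$ for almost all $i$. Let $G$ be the amalgam of the $G^i$. A lift of $G\to C$ is $\gamma$-good if its restriction to each $G^i$ is $\gamma$-good in the pullback to $C^i$.

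*Proof.* (a) Use induction on $\gamma$. Choose a presentation with $C_0=F$ and $\iota_0=\pi\sigma$. Let $\beta<\gamma$, and let $(\Phi\iota_0)v=gu$ be a factorization through an f.p. module. Since $\Phi C=\operatorname{colim}\Phi C_m$, for large $m$ we can write $g=(\Phi\iota_m)g'$ with $g'u=\Phi(C_0\to C_m)\,v$. Extend $\sigma$ to a $\beta$-good lift $\sigma'$ of $\iota_m$. Then $(\Phi\sigma')g'$ is the required lift, and it is $\beta$-good by induction. For the last assertion, note that $\Phi$ keeps pure exact sequences exact.

(b) Use the same factorization argument with $\Phi$ the identity, together with (a).

(c), (d) These are immediate inductions. In (c), compose lifts with the map to the pushout. In (d), lifts of $g:G\to C'$ correspond to lifts of $rg$.

(e) Choose presentations $(C^i_m)_m$ with $C^i_0=G^i$. By repeating initial terms, arrange that for each $m$ almost all $C^i_m$ equal $F$. Their amalgams $C_m$ form a presentation of $C$. Given $\beta<\gamma$ and $m$, extend the given lifts to $\beta$-good lifts on the $C^i_m$. These agree on $F$, so they glue to a lift on $C_m$, which is $\beta$-good by induction. Apply (b). ∎

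For a pure extension, choose lifts $\sigma_n$ of $\iota_n$. Its class is represented by $y\in Z$, where $y_n=\sigma_{n+1}|_{C_n}-\sigma_n$, and every $y\in Z$ arises in this way. The lifts of $\iota_n$ are the maps $\sigma_n+x$ with $x\in T_n$. In these coordinates, restriction from $C_{n+1}$ to $C_n$ is $x\mapsto px+y_n$. Write $p_y$ for these affine maps and their composites.

Let $D_n^\gamma(y)$ be the set of $x\in T_n$ such that $\sigma_n+x$ is $\gamma$-good. By Lemma 2.1(b),
$$D_n^\gamma(y)=\bigcap_{\beta<\gamma}\ \bigcap_{m\ge n}p_y\big(D_m^\beta(y)\big).\tag{1}$$
By induction on $\gamma$, the set $\{(y,x):x\in D^\gamma_n(y)\}$ is a subgroup of $Z\times T_n$, and it contains $(\delta x,x_n)$ for every $x\in Z$. We refer to this as *additivity*. Put $T_n^\gamma=D_n^\gamma(0)$.

**Proposition 2.2.**

(i) An extension is phantom of order $\alpha$ if and only if it is $(1+\alpha)$-good.

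(ii) $\ell(C,A)\le\alpha+\frac12$ if and only if there is a map $f:F\to C$, with $F$ f.p., such that every extension of $C$ by $A$ in which $f$ has a $(1+\alpha)$-good lift splits. One can take $f$ to be some $\iota_k$.

*Proof.* The subgroups $V_k=\delta\{x:x_0=\dots=x_k=0\}$ form a basis at $0$ in $N$. Consider also the subgroups
$$V_k^\gamma=\{y:y_0=\dots=y_{k-1}=0,\ 0\in D_k^\gamma(y)\},$$
which decrease in $k$ and in $\gamma$. For $m\ge k$ we claim that
$$N+V_m^\beta=\{y:D_m^\beta(y)\ne\emptyset\},\tag{2}$$
$$V_k+V_m^\beta=\{y:y_0=\dots=y_{k-1}=0,\ \ 0\in p_y(D_m^\beta(y))\subseteq T_k\}.\tag{3}$$
The inclusions $\subseteq$ follow from additivity. Conversely, given $x_m\in D_m^\beta(y)$, put $x_n=p_y(x_m)$ for $n<m$ and $x_n=0$ for $n>m$. Then $y-\delta x\in V_m^\beta$. In (3) we can choose $x_m$ so that $x_k=0$, and then $x_0=\dots=x_k=0$. This proves the claim.

Write $\gamma=1+\alpha$. We show by induction on $\alpha$ that
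$$S_\alpha=\{y:D_m^\beta(y)\ne\emptyset\text{ for all }\beta<\gamma\text{ and all }m\},$$
and that the groups $V_m^\beta\cap S_\alpha$ with $\beta<\gamma$ form a basis at $0$. This is clear at $0$ and at limits. If it holds for $\alpha$, then by (1) and (3) the closure of $V_k$ in $S_\alpha$ is
$$S_\alpha\cap\bigcap_{\beta<\gamma,\ m\ge k}(V_k+V_m^\beta)=V_k^\gamma .$$
The assertion for $\alpha+1$ now follows from (2). This proves (i).

If $N$ is $F_\sigma$ in $S_\alpha$, the Baire category theorem in $N$ gives $\overline{V_k}\subseteq N$ for some $k$. Conversely, if $\overline{V_k}\subseteq N$, then $N$ is a countable union of cosets of $\overline{V_k}$. Since $\overline{V_k}=V_k^\gamma$, equation (2) turns this inclusion into the condition in (ii) for $f=\iota_k$. Every $f$ factors through some $\iota_k$, so (ii) follows. ∎

**Lemma 2.3.** Let $\gamma=1+\alpha$.

(a) If the tower $(T_n^{\gamma_n})_n$ is Mittag-Leffler, then $\ell(C,A)\le\alpha$.

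(b) If $y_n\in T_n^\gamma$ for all $n$, then $y$ represents a $\gamma$-good extension.

*Proof.* (a) In a $\gamma$-good extension, choose each $\sigma_n$ to be $\gamma_n$-good. Then $0$ and $y_n=p_y(0)$ both lie in $D_n^{\gamma_n}(y)$, so $y_n\in T_n^{\gamma_n}$ by additivity. The Mittag-Leffler condition gives $y\in N$.

(b) For $\beta<\gamma$ and $j<m$ we have $y_j\in p(T_m^\beta)$. Hence $p_y(T_m^\beta)=p(T_m^\beta)$ in each $T_n$ with $n\le m$. By (1) and induction, $D_n^\beta(y)=T_n^\beta\neq\emptyset$ for all $\beta\le\gamma$. ∎

## 3. Extensions of arbitrarily high order

A *chain* is a sequence of matrices $M_n$ over $R$, of sizes $d_n\times d_{n+1}$. Acting on columns, it defines a tower $(A^{d_n})_n$ for each module $A$. These are exactly the towers that arise from presentations of flat modules by free modules. Put
$$Q_n=M_0\cdots M_{n-1},\qquad U_n(A)=Q_nA^{d_n},\qquad U_\omega(A)=\bigcap_nU_n(A),$$
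$$K_n(A)=\{a\in A:Q_nra\in U_\omega(A)\text{ for all }r\in R^{d_n}\},\qquad K(A)=\bigcup_nK_n(A).$$
The $K_n(A)$ form an increasing sequence of submodules, and homomorphisms preserve each $K_n$. If $A'$ is pure in $A$, then $K(A)\cap A'=K(A')$.

Let $Y$ be a module and $b_n\in Y^{d_n}$. Adjoin to $Y$ columns $z_n$ of $d_n$ new generators, with relations
$$z_n=M_nz_{n+1}+b_n\qquad(n\ge0).$$
The entries of the columns $z_n-M_nz_{n+1}$ are linearly independent in the free module on the new generators. So $Y$ embeds in the resulting module. The quotient by $Y$ is a direct limit of free modules, hence flat.

For $s\in\prod_nR^{d_n}$, let $E_s$ be the module obtained in this way from $Y=Re\cong R$ and $b_n=s_ne$. Put
$$I_s(A)=\{h(e):h\in\operatorname{Hom}(E_s,A)\}.$$
Homomorphisms preserve $I_s$.

**Lemma 3.1.** If $A$ is countable, then $I_s(A)\subseteq K(A)$ for comeagre many $s$.

*Proof.* If $a\in I_s(A)$, then the image $z\in A^{d_0}$ of $z_0$ satisfies
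$$z-\sum_{n<m}Q_ns_na\in U_m(A)\quad\text{for all }m.$$
Fix $a\notin K(A)$ and $z$. The set of $s$ satisfying this condition is closed. For every $n$ there is $r\in R^{d_n}$ with $Q_nra\notin U_\omega(A)$, and replacing $s_n$ by $s_n+r$ takes each point of the set out of it. So the set is nowhere dense. There are only countably many pairs $(a,z)$. ∎

**Proposition 3.2.** Let $B$ be a countable module with $K(B)=0$ for some chain. For every $\gamma\ge1$ there is a $\gamma$-good extension
$$\xi_\gamma:\quad0\to Rc\to X_\gamma\to X_\gamma/Rc\to0,\qquad Rc\cong R,$$
such that $X_\gamma/Rc$ is countable and flat, and every homomorphism $X_\gamma\to B$ kills $c$.

*Proof.* Choose $s$ with $I_s(B)=0$. For $\gamma=1$ take $X_1=E_s$ and $c=e$.

Let $\gamma>1$. Let $Y_n$ be the direct sum of $d_n$ copies of $X_{\gamma_n}$, and let $u_n$ be the column of the distinguished elements of these copies. Obtain $X_\gamma$ from $Rc\oplus\bigoplus_nY_n$ by adjoining columns $z_n$ with
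$$z_n=M_nz_{n+1}+s_nc+u_n.\tag{4}$$
Then $C=X_\gamma/Rc$ is an extension of a flat module by the flat module $\bigoplus Y_n$, so it is flat. A homomorphism $X_\gamma\to B$ kills every $u_n$, by induction. By (4), it therefore sends $c$ into $I_s(B)=0$.

It remains to show that $\xi_\gamma$ is $\gamma$-good. Fix $k$ and put
$$X'=\Big(Rc\oplus\bigoplus_{n\ge k}Y_n\Big)\Big/\big\langle\text{entries of }u_n+s_nc:n\ge k\big\rangle .$$
This is an extension $\xi'$ of $C'=\bigoplus_{n\ge k}(X_{\gamma_n}/Rc)^{d_n}$ by $Rc$. Its pullback to each summand is a pushout of $\xi_{\gamma_n}$. So $\xi'$ is $\gamma_k$-good, by Lemma 2.1(c) and by Lemma 2.1(e) with $F=0$.

Define $h:X_\gamma\to X'$ as follows.

- On $Rc$, and on $Y_n$ for $n\ge k$, use the natural map.
- On $Y_n$ for $n<k$, use zero.
- Put $h(z_n)=0$ for $n\ge k$, and $h(z_n)=M_nh(z_{n+1})+s_nc$ for $n<k$.

This respects (4) and is the identity on $Rc$. Hence $\xi_\gamma=r_k^*\xi'$ for the induced map $r_k:C\to C'$. The map $r_k$ kills all the $z_n$, and it kills $Y_n$ for $n<k$. So any $f:F\to C$ with $F$ f.p. satisfies $r_kf=0$ for all large $k$. By Lemma 2.1(d), $f$ has a $\gamma_k$-good lift for all large $k$. ∎

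**Corollary 3.3.** A countable $R$-module $A$ is phantom-rich in each of the following cases.

(i) For some ring homomorphism $\Lambda\to R$ and some chain over $\Lambda$, the $\Lambda$-module $A$ has a quotient $B\neq0$ with $K(B)=0$.

(ii) Some $t\in R$ acts injectively but not surjectively on a quotient $A'$ of $A$.

*Proof.* (i) Choose $a\in A$ with nonzero image in $B$, and take $\xi_\gamma$ over $\Lambda$. Push out $R\otimes_\Lambda\xi_\gamma$ along $1\otimes c\mapsto a$. The result is a $\gamma$-good extension of a countable flat module by $A$. A splitting would give a $\Lambda$-homomorphism $X_\gamma\to A$ with $c\mapsto a$, contrary to Proposition 3.2. Now apply Proposition 2.2(i).

(ii) Use the polynomial ring $\Lambda=\mathbb Z[t]$, the chain $M_n=(t)$, and $B=A'/\bigcap_nt^nA'$. Then $B\ne0$, the element $t$ acts injectively on $B$, and $\bigcap_n t^nB=0$. So $K(B)=0$. ∎

## 4. Proof of Theorem A

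In this section $\Lambda=\mathbb Z[t]$, and $\otimes$ is taken over $\mathbb Z$. The next proposition transports extensions from $\Lambda$ to $R$.

**Proposition 4.1.** Suppose that $R$ is not left perfect. There are a functor $\Phi$ from $\Lambda$-modules to $R$-modules, given by tensoring with a countable bimodule, a countable abelian group $G$, and $0\ne g\in G$, with the following properties.

(a) If $L$ is torsion-free as an abelian group, then $\Phi L$ is flat.

(b) Let $L$ be free as an abelian group, and let $j:L\to X$ be a $\Lambda$-homomorphism such that $\Phi j$ has a left inverse. Then there is a $\Lambda$-homomorphism $\varphi:X\to G\otimes L$ with $\varphi j(x)=g\otimes x$ for all $x\in L$.

*Proof.* **Generic parameters.** By Bass's theorem [Ba], $R$ has an infinite strictly descending chain of principal right ideals. So there is a chain with all $d_n=1$ for which $(Q_nR)_n$ is not eventually constant. For this chain, $1\notin K(R)$.

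Given $s^1,\dots,s^4\in R^\omega$, put $E_i=E_{s^i}$. Let $E$ be the amalgam of $E_1,\dots,E_4$ over $Re$. Let $E^{(i)}\subseteq E$ be the amalgam of the three modules other than $E_i$. We claim that the parameters can be chosen so that
$$I_{s^i}(E^{(i)})\subseteq K(E^{(i)})\qquad(i=1,\dots,4).\tag{5}$$

Represent the elements of $E^{(i)}$ by elements of the fixed countable free module on its generators. Then equality and membership in $K$ are Borel conditions on the parameters, and membership in $I_{s^i}$ is analytic. So each condition in (5) is coanalytic and has the Baire property. The module $E^{(i)}$ does not depend on $s^i$. By Lemma 3.1 and the Kuratowski–Ulam theorem [Ke], each condition holds on a comeagre set. This proves the claim.

Put $G=E/K(E)$ and $g=e+K(E)$. Since $Re$ is pure in $E$ and $1\notin K(R)$, we have $g\ne0$.

**The functor.** For a $\Lambda$-module $L$, define $\lambda_1,\dots,\lambda_4:L^2\to L$ by sending $(x,y)$ to
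$$y,\qquad x,\qquad y-x,\qquad y-tx,$$
respectively. Put $\Gamma_i(L)=\ker\lambda_i$. Each $\Gamma_i(L)$ is naturally isomorphic to $L$. Let $\Phi L$ be the quotient of
$$(R\otimes L^2)\oplus\bigoplus_{i=1}^4\big(E_i\otimes\Gamma_i(L)\big)$$
obtained by identifying $re\otimes w$ with $r\otimes w$ for all $r\in R$ and $w\in\Gamma_i(L)$.

The functor $\Phi$ preserves colimits. By the Eilenberg–Watts theorem it is tensoring with the countable bimodule $\Phi\Lambda$. If $L$ is torsion-free, there is an exact sequence
$$0\to R\otimes L^2\to\Phi L\to\bigoplus_i(E_i/Re)\otimes\Gamma_i(L)\to0$$
whose outer terms are flat. This proves (a).

**Decoding.** Let $L$ be free as an abelian group. Let $\theta$ be the composite of the natural maps
$$\Phi L\to E\otimes L^2\to G\otimes L^2=(G\otimes L)^2 .$$
We claim that
$$\theta\big(I_{s^i}(\Phi L)\big)\subseteq\Gamma_i(G\otimes L).\tag{6}$$
The composite $\Phi L\to E\otimes L^2\xrightarrow{1\otimes\lambda_i}E\otimes L$ kills $E_i\otimes\Gamma_i(L)$, so it takes values in $E^{(i)}\otimes L$. Its coordinates with respect to a $\mathbb Z$-basis of $L$ are $R$-homomorphisms $\Phi L\to E^{(i)}$. By (5), they send $I_{s^i}(\Phi L)$ into $K(E^{(i)})\subseteq K(E)$. Thus $\lambda_i\theta$ vanishes on $I_{s^i}(\Phi L)$, which is (6).

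Let $h:\Phi X\to\Phi L$ be a left inverse of $\Phi j$. Define an additive map
$$\psi:X^2\to(G\otimes L)^2,\qquad\psi(w)=\theta h(1\otimes w).$$
If $w\in\Gamma_i(X)$, then $1\otimes w\in I_{s^i}(\Phi X)$ by construction. So (6) gives $\psi(\Gamma_i(X))\subseteq\Gamma_i(G\otimes L)$.

The cases $i=1,2,3$ show that $\psi=\varphi\oplus\varphi$ for an additive map $\varphi$. The case $i=4$ shows that $\varphi$ commutes with $t$. Finally, $h\circ\Phi j=\mathrm{id}$ gives $\varphi j(x)=g\otimes x$. ∎

*Proof of Theorem A.* If $R$ is left perfect, then flat modules are projective, so (2) and (3) fail. Suppose that $R$ is not left perfect. Fix $\Phi,G,g$ as above, and let $\gamma=1+\alpha$.

**(1)⇒(2).** For the chain $M_n=(t)$, the $\Lambda$-module $B=G\otimes\Lambda=G[t]$ has $K(B)=0$. Take $\xi_\gamma$ over $\Lambda$ from Proposition 3.2. By Lemma 2.1(a) and Proposition 4.1(a), $\Phi\xi_\gamma$ is a $\gamma$-good extension of a countable flat module by the countable flat module $\Phi\Lambda$.

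If it split, Proposition 4.1(b) would give a homomorphism $X_\gamma\to G[t]$ with $c\mapsto g\ne0$, which is impossible. So $\Phi\Lambda$ is phantom-rich.

**(1)⇒(3).** Let $L$ be the free abelian group whose basis consists of $1,t,t^2,\dots$ and all nonempty, finite, strictly decreasing sequences of ordinals below $\omega\cdot\gamma$. Make $L$ a $\Lambda$-module containing $\Lambda$ by letting $t$ delete the last entry of a sequence. Here the empty sequence is identified with $1$.

Adjoin generators $z_n$ with $z_n=tz_{n+1}+1$. This gives an extension
$$\eta:\quad0\to L\to X\to\Lambda[t^{-1}]\to0 .$$
In the notation of Section 2, $T_n=L$, the maps $T_{n+1}\to T_n$ are multiplication by $t$, and $y_n=-1$.

By induction on $\beta$, every sequence with last entry at least $\omega\cdot\beta$ lies in $T_n^\beta$. Indeed, for $\beta'<\beta$ it can be extended by the entries $\omega\cdot\beta'+k,\dots,\omega\cdot\beta'+1,\omega\cdot\beta'$, for any $k$. The same argument gives $1\in T_n^\gamma$. So $\eta$ is $\gamma$-good by Lemma 2.3(b), and hence so is $\Phi\eta$.

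Suppose that $\Phi\eta$ splits. By Proposition 4.1(b), there are $x_n\in G\otimes L$ with
$$x_n=tx_{n+1}+g\otimes1 .$$
If a nonempty sequence occurs in the support of $x_n$, then an extension of it by one entry occurs in the support of $x_{n+1}$. Repeating this would give an infinite descending sequence of ordinals. Hence all $x_n$ lie in $G[t]$. But then $x_0\equiv g(1+t+\dots+t^{n-1})$ modulo $t^nG[t]$ for all $n$, which is impossible for a polynomial.

So $\ell(\Phi(\Lambda[t^{-1}]),\Phi L)>\alpha$. Both modules are countable and flat, and the first does not depend on $\alpha$. ∎

## 5. Proof of Theorem B

Assume that $A$ is not phantom-rich. It suffices to show that every chain gives a Mittag-Leffler tower on $A$. Then $\operatorname{Ext}^1(C,A)=0$ for all countable flat $C$. Over a countable ring, every flat module has a continuous filtration with countable flat factors, so $A$ is cotorsion by Eklof's lemma [GT].

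A tail of a chain is again a chain. In cases (a) and (b) it therefore suffices to show that $U_n(A)$ is eventually constant for every chain. Put $Y_n=Q_nR^{d_n}$, a descending sequence of finitely generated right submodules of $R^{d_0}$. By flatness, $U_n(A)=Y_n\otimes_RA$.

**Case (a).** Let $\mathfrak p$ be a prime ideal. By Goldie's theorem, $R/\mathfrak p$ has a simple Artinian classical right quotient ring $\widetilde R$, which is flat as a left $R/\mathfrak p$-module [GW].

The module $A/\mathfrak pA$ is flat over $R/\mathfrak p$, so the regular elements of $R/\mathfrak p$ act injectively on it. By Corollary 3.3(ii) they act bijectively. Thus $A/\mathfrak pA$ is an $\widetilde R$-module.

Call a right module $Y$ *stable* if $Y'_n\otimes_RA\subseteq Y\otimes_RA$ is eventually constant for every descending sequence of submodules $Y'_n\subseteq Y$. Since $A$ is flat, an extension of stable modules is stable. If $Y$ is finitely generated and $Y\mathfrak p=0$, then
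$$Y_n'\otimes_RA=(Y'_n\otimes_{R/\mathfrak p}\widetilde R)\otimes_{\widetilde R}A/\mathfrak pA .$$
As $Y\otimes_{R/\mathfrak p}\widetilde R$ has finite length, $Y$ is stable.

In a right Noetherian ring, $0$ is a product of prime ideals. So $R^{d_0}$ has a finite filtration with factors of this kind, and it is stable.

**Case (b).** For $t\in R$, flatness gives $\ker(t|_A)=\operatorname{Ann}(t)A$. Also $\operatorname{Ann}(t)=\operatorname{Ann}(t^2)$, since $R$ is reduced. So $t$ acts injectively on $A/\ker(t|_A)$, and hence bijectively by Corollary 3.3(ii). Thus
$$A=tA\oplus\ker(t|_A),$$
and $t$ is bijective on $tA$. Both summands are fully invariant, so the projections onto the submodules $tA$ generate a commutative $R$-algebra $R'\subseteq\operatorname{End}_R(A)$.

*Claim. If an ideal $\mathfrak a$ lies in no minimal prime, then $\mathfrak aA=A$.*

Suppose that $\mathfrak aA\ne A$. Choose a maximal ideal $\mathfrak n$ of $R'$ with $A_{\mathfrak n}\ne\mathfrak aA_{\mathfrak n}$. The module $A_{\mathfrak n}$ is a direct limit of copies of $A$, so it is flat over $R$. Each projection acts on it as $0$ or $1$, so each $t\in R$ acts on it as zero or bijectively. Hence $\mathfrak q=\operatorname{Ann}_RA_{\mathfrak n}$ is a prime containing $\mathfrak a$. For $t\in\mathfrak q$, flatness gives $A_{\mathfrak n}=\operatorname{Ann}(t)A_{\mathfrak n}$, so $\operatorname{Ann}(t)\not\subseteq\mathfrak q$. Thus $\mathfrak qR_{\mathfrak q}=0$, and $\mathfrak q$ is minimal. This proves the claim.

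For a minimal prime $\mathfrak p$, the ring $R_{\mathfrak p}$ is a field. So for a finitely generated ideal $J$,
$$J\subseteq\mathfrak p\iff J_{\mathfrak p}=0\iff\operatorname{Ann}J\not\subseteq\mathfrak p.\tag{7}$$
For each $r\le d_0$, the ideals of $r\times r$ minors of $Q_n$ decrease with $n$. Choose $k$ such that the annihilators of all these ideals are constant for $n\ge k$. By (7), the rank of $Q_n$ over each $R_{\mathfrak p}$ is constant for $n\ge k$.

The finitely generated module $Y_k/Y_n$ therefore vanishes at every minimal prime, so its annihilator lies in no minimal prime. By the claim, $(Y_k/Y_n)\otimes_RA=0$. Hence $U_n(A)=U_k(A)$ for all $n\ge k$.

**Case (c).** Suppose that some chain gives a tower on $A$ that is not Mittag-Leffler. Choose a fully invariant $A'\subseteq A$ that is maximal such that the tower on $B=A/A'$ is not Mittag-Leffler. After discarding initial terms of the chain, we may assume that $U_n(B)$ is not eventually constant.

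The preimages of the $K_n(B)$ are fully invariant in $A$, so $K(B)=K_n(B)$ for some $n$. By Corollary 3.3(i), $K(B)\ne0$. By maximality, the tower on $B/K(B)$ is Mittag-Leffler. So for some $m\ge n$ and all $l\ge m$,
$$M_n\cdots M_{m-1}B^{d_m}\subseteq M_n\cdots M_{l-1}B^{d_l}+K_n(B)^{d_n}.$$
Applying $Q_n$ gives $U_m(B)\subseteq U_l(B)+U_\omega(B)=U_l(B)$, a contradiction.

**The converse.** Let $R$ be reduced and commutative, with finitely generated ideals $J_n$ such that $\operatorname{Ann}J_n\subsetneq\operatorname{Ann}J_{n+1}$ for all $n$. Choose $x_n\in\operatorname{Ann}J_{n+1}$ with $x_nJ_n\ne0$, and a minimal prime $\mathfrak p_n\not\supseteq x_nJ_n$. By (7), $J_{n+1}\subseteq\mathfrak p_n$, while $J_i\not\subseteq\mathfrak p_n$ for $i\le n$.

The module $A=\bigoplus_nR_{\mathfrak p_n}$ is countable and flat, and
$$J_0\cdots J_mA=\bigoplus_{n\ge m}R_{\mathfrak p_n}.$$
There is a chain with $d_0=1$ in which $Q_{m+1}$ is a row of generators of $J_0\cdots J_m$. Its tower on $A$ is not Mittag-Leffler, so $A$ is not cotorsion.

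For any countable $C$, the tower $\operatorname{Hom}(C_n,A)$ is a direct sum of towers of finite-dimensional vector spaces. Each summand is Mittag-Leffler. So $(T_n^1)$, the direct sum of the towers of stable images, has surjective maps. Lemma 2.3(a) gives $\ell(C,A)\le1$, and $A$ is not phantom-rich. ∎

The same argument shows that the abelian group $\bigoplus_n\mathbb Z/2^n$ is neither cotorsion nor phantom-rich. So flatness cannot be dropped from (a) or (b).

## 6. Proof of Theorem C

### Forest modules

Consider a countable forest of rooted trees with no infinite branch. The rank of a node $v$ is
$$\rho(v)=\sup\{\rho(w)+1:w\text{ is a child of }v\},$$
and the rank of the forest is $\sup_v(\rho(v)+1)$. Attach an f.p. module $F_v$ to each node, and a map $F_v\to F_w$ for each child $w$ of $v$. We call the colimit of this diagram a *forest module* of that rank.

Given a presentation of $C$, define modules $P_n^\gamma$ and factorizations $C_n\to P_n^\gamma\to C$ of $\iota_n$ by recursion. Put $P_n^0=C_n$. For $\gamma\ge1$, let $P_n^\gamma$ be the amalgam of the maps
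$$C_n\to C_m\to P_m^{\gamma_m}\qquad(m\ge n).$$
Then $P^\gamma_n$ is a forest module on a single tree, whose root has rank $\gamma$ and whose nodes carry the modules $C_m$. This is the wedge construction of [CL], carried out in the category of all modules.

**Lemma 6.1.**

(a) If $W$ is a forest module of rank at most $1+\alpha$, then $\ell(W,A)\le\alpha$ for all countable $A$.

(b) If $W$ is a forest module on a single tree whose root has rank $1+\alpha$, then $\ell(W,A)\le\alpha+\frac12$ for all countable $A$.

(c) In any extension of $C$, a lift of $\iota_n$ is $\gamma$-good if and only if it extends to a lift of $P_n^\gamma\to C$.

*Proof.* Consider an extension of $W$. A $\rho(v)$-good lift of $F_v\to W$ extends to a $\rho(w)$-good lift at each child $w$. So $\rho(v)$-good lifts at the roots extend, level by level, to compatible lifts at all nodes. These give a splitting. Now (a) and (b) follow from Proposition 2.2.

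For $\gamma\ge1$, Lemma 2.1(a),(b) show that a lift of $\iota_n$ is $\gamma$-good if and only if it extends to a $\gamma_m$-good lift of $\iota_m$ for each $m\ge n$. This gives (c) by induction. ∎

### Hulls

Let $\mathcal D$ be definable. Call a map $F\to G$ of f.p. modules *$\mathcal D$-trivial* if every homomorphism from $F$ to a member of $\mathcal D$ extends along it. Pushouts of $\mathcal D$-trivial maps are $\mathcal D$-trivial.

A *$\mathcal D$-hull* of a countable module $W$ is a map $W\to H$, with $H\in\mathcal D$, that is the colimit of a map of presentations $(W_n)\to(H_n)$ such that $W_0=H_0=0$ and each induced map
$$H_n\sqcup_{W_n}W_{n+1}\longrightarrow H_{n+1}$$
is $\mathcal D$-trivial. For flat modules over a Prüfer domain one can take $H_n=W_n/\text{torsion}$, which is finitely generated and projective.

**Lemma 6.2.** Every countable module $W$ has a $\mathcal D$-hull. For any hull $H$ and any countable $A\in\mathcal D$, every map $W\to A$ extends to $H$, and $\ell(H,A)=\ell(W,A)$.

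*Proof.* Fix a presentation with $W_0=0$, and build the $H_n$ recursively. A *task* is a $\mathcal D$-trivial map $F\to G$ together with a map $F\to H_k$. Up to isomorphism there are countably many tasks for each $k$. At step $n$, select a task with $k\le n$, and let $H_{n+1}$ be the pushout of $F\to G$ along $F\to H_n\sqcup_{W_n}W_{n+1}$. Arrange that every task is eventually selected. Every map from an f.p. module to $H=\operatorname{colim}H_n$ factors through some $H_k$, so $H\in\mathcal D$.

Now let $H$ be any hull. Put $T_n=\operatorname{Hom}(W_n,A)$ and $T_n'=\operatorname{Hom}(H_n,A)$, with associated groups $N\subseteq Z$ and $N'\subseteq Z'$. Let $\phi$ denote restriction from $H_n$ to $W_n$. By the definition of a hull, the maps
$$T'_{n+1}\to T'_n\times_{T_n}T_{n+1}\tag{8}$$
are onto. So maps $W\to A$ extend to $H$, one step at a time.

Surjectivity of (8) also shows that each $\phi:T_n'\to T_n$ is onto, and that the kernels form a tower with surjective maps. Hence $\phi:Z'\to Z$ is onto and $N'=\phi^{-1}(N)$. Finally, (8) and (1) give, by induction on $\gamma$,
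$$D_n^\gamma(y)=\phi^{-1}\big(D_n^\gamma(\phi y)\big)\qquad(y\in Z').$$
By Proposition 2.2, the two lengths are equal. ∎

*Proof of Theorem C.* Let $H$ be a hull of a forest module of rank at most $1+\alpha$, and let $r:H\to C$ be a split surjection. If $\xi$ is a $(1+\alpha)$-good extension of $C$ by a countable $A\in\mathcal D$, then $r^*\xi$ is also $(1+\alpha)$-good. It splits by Lemmas 6.1(a) and 6.2. Hence $\xi$ splits.

Conversely, suppose that $\ell(C,A)\le\alpha$ for all countable $A\in\mathcal D$. Put $\gamma=1+\alpha$ and $W=\bigoplus_nP_n^{\gamma_n}$. This is a forest module of rank at most $\gamma$. If $C$ is flat, use a presentation by free modules.

Let $H$ be any hull of $W$. Since $C\in\mathcal D$, the surjection $W\to C$ extends to $\pi:H\to C$. By Lemma 6.1(c), each $\iota_n$ has a $\gamma_n$-good lift to $H$. So the extension
$$0\to\ker\pi\to H\to C\to0$$
is $\gamma$-good. In particular it is pure, so $\ker\pi\in\mathcal D$. By hypothesis it splits. ∎

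## 7. Proof of Theorem D

By Lemma 6.2, it suffices to find a countable module $W$ with $\ell(W,A)=\mu$ and $\ell(W,A')\le\mu$ for all countable $A'$. A hull of $W$ is then the required $C'$.

**The case $\mu=\alpha+\frac12$.** Put $\gamma=1+\alpha$. Since $\ell(C,A)>\alpha$, Lemma 2.3(a) gives an $n$ for which the descending sequence
$$\Delta_m=p(T_m^{\gamma_m})\subseteq T_n\qquad(m\ge n)$$
is not eventually constant.

Put $F=C_n$, $P_m=P_m^{\gamma_m}$ and $W=P_n^\gamma$. Thus $W$ is the amalgam of the $P_m$ over $F$. By Lemma 6.1(c), applied to the split extension, $\Delta_m$ is the set of maps $F\to A$ that extend to $P_m$. Lemma 6.1(b) gives $\ell(W,A')\le\mu$ for all $A'$. It remains to construct a nonsplit $\gamma$-good extension of $W$ by $A$.

We first choose $v_k\in\Delta_k$, for $k\ge n$, such that no $x\in T_n$ satisfies
$$x\equiv v_n+\dots+v_{k-1}\pmod{\Delta_k}\quad\text{for all }k\geq n.\tag{9}$$
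This is possible for the following reason. For infinitely many $k$ there are two choices of $v_k$ that differ modulo $\Delta_{k+1}$. This gives uncountably many sequences whose sets of solutions to (9) are pairwise disjoint, while $T_n$ is countable.

Let $W_k$ be the amalgam of $P_n,\dots,P_k$ over $F$, so that $W=\operatorname{colim}W_k$. Extend $v_k$ to a map $y_k:W_k\to A$. Let $X$ be the colimit of the modules $A\oplus W_k$ along the maps $(a,w)\mapsto(a-y_k(w),w)$. This is an extension of $W$ by $A$. It has lifts $\sigma_k:W_k\to X$ with
$$\sigma_{k+1}|_{W_k}=\sigma_k+y_k .$$
If $\sigma$ were a splitting, then $(\sigma-\sigma_k)|_F\in\Delta_k$ for all $k$, and $x=(\sigma-\sigma_n)|_F$ would satisfy (9). So the extension does not split.

To see that it is $\gamma$-good, let $f$ be a map from an f.p. module to $W$. It factors through the amalgam $G$ of f.p. modules $G^m$, where $F\to G^m\to P_m$ and $G^m=F$ for almost all $m$. Take any $k$ such that $G^m=F$ for all $m>k$, and consider the lift $\sigma_k|_G$.

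- For $m\le k$, its restriction to $G^m$ comes from a splitting over $P_m$. So it is $\gamma_k$-good over $P_m$.
- For $m>k$, the pullback to $P_m$ is split by $\sigma_m$. Relative to this splitting, $\sigma_k|_F$ is the element $-(v_k+\dots+v_{m-1})\in\Delta_k\subseteq T_n^{\gamma_k}$. It is $\gamma_k$-good over $P_m$ by Lemma 2.1(d), applied to $P_m\to C$ and the split extension of $C$.

By Lemma 2.1(e), $\sigma_k|_G$ is $\gamma_k$-good. So $f$ has a $\gamma_k$-good lift for all large $k$, and the extension is $\gamma$-good.

**The case $\mu=\alpha$.** For $\alpha=0$ take $W=0$. Otherwise, for each $\beta<\alpha$ let $W^\beta$ be the module just constructed for $\beta+\frac12$. Let $\eta_\beta$ be its nonsplit $(1+\beta)$-good extension by $A$. Let $W$ be the direct sum of $\aleph_0$ copies of each $W^\beta$. This is a forest module of rank at most $1+\alpha$, so $\ell(W,A')\le\alpha$ for all $A'$.

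Suppose that $\ell(W,A)<\alpha$. Then $\ell(W,A)\le\beta+\frac12$ for some $\beta<\alpha$. Let $f$ be as in Proposition 2.2(ii). Some projection $r:W\to W^\beta$ satisfies $rf=0$. By Lemma 2.1(d), $f$ has a $(1+\beta)$-good lift in $r^*\eta_\beta$. But $r^*\eta_\beta$ does not split, which is a contradiction. ∎

## References

- [Ba] H. Bass, *Finitistic dimension and a homological generalization of semi-primary rings*, Trans. Amer. Math. Soc. 95 (1960).
- [Br] S. Brenner, *Endomorphism algebras of vector spaces with distinguished sets of subspaces*, J. Algebra 6 (1967).
- [CL] M. Casarosa and M. Lupini, *Projective length, phantom extensions, and the structure of flat modules*, arXiv:2506.17982.
- [Ch] S. U. Chase, *Direct products of modules*, Trans. Amer. Math. Soc. 97 (1960).
- [Co] A. L. S. Corner, *Every countable reduced torsion-free ring is an endomorphism ring*, Proc. London Math. Soc. 13 (1963).
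- [CB] W. Crawley-Boevey, *Infinite-dimensional modules in the representation theory of finite-dimensional algebras*, CMS Conf. Proc. 23 (1998).
- [FS] I. Farah and S. Solecki, *Borel subgroups of Polish groups*, Adv. Math. 199 (2006).
- [GT] R. Göbel and J. Trlifaj, *Approximations and Endomorphism Algebras of Modules*, de Gruyter.
- [GW] K. R. Goodearl and R. B. Warfield, *An Introduction to Noncommutative Noetherian Rings*, Cambridge University Press.
- [Gr] B. Gray, *Spaces of the same n-type, for all n*, Topology 5 (1966).
- [HS] L. M. Hà and J. Strom, *Higher order phantom maps*, Forum Math. 15 (2003).
- [Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [LU] M. C. Laskowski and D. S. Ulrich, *Borel completeness of R-modules when R fails the DCC on pp-definable subgroups*, arXiv:2608.24737.
- [L1] M. Lupini, *Complexity classes of Polishable subgroups*, J. Eur. Math. Soc., DOI 10.4171/JEMS/1605.
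- [L2] M. Lupini, *The classification problem for extensions of torsion-free abelian groups, I*, arXiv:2204.05431.
- [L3] M. Lupini, *Projective length, phantom extensions, and the structure of torsion modules*, arXiv:2102.03477.
- [L4] M. Lupini, *The Borel complexity of non-Archimedean operator ranges*, arXiv:2608.08278.
- [So] S. Solecki, *Polish group topologies*, in *Sets and Proofs*, London Math. Soc. Lecture Note Ser. 258 (1999).
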